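\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]

\def\E{{\sf E}}
\def\Var{{\sf Var}}
\def\Cov{{\sf Cov}}
\def\Lip{{\sf Lip}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\N{{\cal N}}

\begin{document}

\title{\Large\bf A Short Proof of the Cubic Bound for Gaussian Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cousins and Vempala proved that the Gaussian measure of a convex set containing the unit ball can be estimated with $O^*(n^3)$ membership queries. We give a short proof that saves a logarithmic factor and, beyond elementary probability, uses only the Pr\'ekopa--Leindler inequality. The main step is to sample the restricted Gaussian with $O^*(n^2)$ queries starting from the origin. We do this by combining the gauge penalty of Applegate and Kannan with the proximal sampler for Lipschitz potentials. Every sample can then be generated from scratch, so the proof needs no conductance, no warm starts and no analysis of dependent samples.
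\end{abstract}

\section{Introduction}

Since the work of Dyer, Frieze and Kannan \cite{DFK91}, volumes in high dimension have been computed by writing them as products of ratios and estimating each ratio with a random walk. A long line of improvements brought the cost down to $O^*(n^4)$ membership queries\footnote{$O^*$ hides powers of $\log n$ and the dependence on the accuracy and the failure probability.} \cite{KLS97,LV06}. Cousins and Vempala \cite{CV14} reached $O^*(n^3)$ for the Gaussian measure of a convex set. Their method later gave the same bound for the volume of a well-rounded body \cite{CV18} and, with the rounding algorithm of Liu, Peng, Stepin and Tang \cite{LPST26}, for general convex bodies.

Much of the work in these proofs has one cause. A walk confined to a convex set can get stuck near a corner, so it is efficient only from a \emph{warm start}, a distribution already comparable to the target. One has to bound the wasted steps on average and carry warmness along the whole annealing schedule. Each sample also serves as the starting point for the next, so one has to control a product of dependent estimates. In \cite{CV14} these tasks come on top of an isoperimetric inequality, proved by localization, and a conductance bound for an auxiliary ``speedy'' walk.

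The simplest previous route that we know replaces the ball walk by the In-and-Out walk of Kook, Vempala and Zhang \cite{KVZ24,KZ25,KV25a}. Contraction along the heat flow then takes the place of conductance. The three tasks above remain, although they become cleaner. Restarting for each of the $O^*(n)$ samples would remove the dependence, but the best bound we know for one sample without a warm start is $O^*(n^{2.5})$ \cite{KV25b,KV26}. That is too slow, and it is itself proved by annealing.

Here we let the walk leave the set, at a price. It then cannot get stuck anywhere, and all three tasks disappear. Write $\gamma$ for the standard Gaussian measure on $\R^n$ and for its density, $\gamma_K$ for $\gamma$ conditioned on $K$, and $B_n$ for the unit ball. In both of the following problems, $K\supseteq B_n$ is a convex set, possibly unbounded, given by a membership oracle.

\begin{problem}[Gaussian Volume]
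Find a number $V$ with $(1-\eps)\gamma(K)\le V\le(1+\eps)\gamma(K)$.
\end{problem}

\begin{problem}[Gaussian Sampling]
Produce a point of $K$ whose law has total variation distance at most $\eps$ from $\gamma_K$.
\end{problem}

We assume $0<\eps,p\le 1/2$ and $n\ge2$. (If $n=1$, replace $K$ by $K\times\R$.)

\begin{theorem}\label{thm:volume}
Gaussian Volume can be solved with probability at least $1-p$ by an algorithm that always makes
$O\big(n^3\log(n)\log^2(n/\eps)\log(1/p)/\eps^2\big)$
membership queries.
\end{theorem}

This implies the main theorem of \cite{CV14}, which has $\log^3(n/\eps)$ in place of $\log^2(n/\eps)$. We deduce it from a sampling bound that needs no warm start.

\begin{theorem}\label{thm:sampling}
Suppose $rB_n\subseteq K$ for a given $r\in[1,n]$. Then Gaussian Sampling can be solved with
$O\big((n/r)^2\log(n)\log^2(n/\eps)\big)$
membership queries in expectation.
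\end{theorem}

As usual, we assume exact real arithmetic and exact draws from standard one-dimensional distributions. The number of such operations is $O(n)$ times the stated number of queries.

The ingredients are known. Replacing the indicator of $K$ by a function that decays exponentially in the gauge of $K$ goes back to Applegate and Kannan \cite{AK91}. Our Markov chain is the proximal sampler of Lee, Shen and Tian \cite{LST21}, and Lemma~\ref{lem:mixing} rests on the dual form of its Wasserstein contraction \cite{LST21,CCSW22}. (An earlier alternative to conductance is the coupling argument of \cite{BDJ98}.) The closest work is that of Gopi, Lee and Liu \cite{GLL22}, who used this chain to sample a Gaussian perturbed by a convex $L$-Lipschitz potential with $O^*(L^2)$ evaluations of the potential. We implement a step by the two-point rejection rule of Fan, Yuan and Chen \cite{FYC23}, with a rounding that lets it run on membership queries. The concentration bound is proved by Maurey's argument \cite{Mau91,BL00}, and the product of ratios follows \cite{LV06,CV14}.

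What we add is the observation that the gauge penalty has $L=O(n)$, so that the Lipschitz sampler achieves from the origin what confined walks achieve from a warm start. We have not seen this combination in the literature. All the ingredients are proved below.

\section{Overview of results and techniques}

Let $rB_n\subseteq K$, and let $\|x\|_K=\inf\{t>0: x\in tK\}$ be the gauge of $K$. The gauge is convex, subadditive and at most $\|x\|/r$, so it is $(1/r)$-Lipschitz. Hence the \emph{penalty}
\[
W(x)=2n\max\{0,\ \|x\|_K-1\}
\]
is convex, vanishes on $K$, and is $L$-Lipschitz with $L=2n/r$. For $u\ge0$,
\begin{equation}\label{eq:level}
W(x)\le u\iff x\in\Big(1+\frac{u}{2n}\Big)K .
\end{equation}
(We take $K$ to be closed. Its boundary is a null set, which our algorithms query with probability zero.) Thus one query compares $W(x)$ with any given number. Since $0\le W(y)\le L\|y\|$, binary search finds the integer $\lceil W(y)\rceil$ with $O(\log(2+L\|y\|))$ queries. The sampler in Figure~\ref{algo:sampler} uses $W$ only in these two ways.

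\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{
{\bf Sample}$(K,r,\eps)$: Set $L=2n/r$, \ $q=40\ln(n/\eps)$, \ $h=1/(2qL^2)$, \ $T=\lceil q/h\rceil$.
\begin{enumerate}
\item Set $x\leftarrow0$.
\item Repeat $T$ times: draw $z\sim\N\big((1-h)x,\ h(1-h)I\big)$ and set $x\leftarrow{\bf Step}(z)$.
\item If $x\in K$, return $x$. Otherwise go back to 1.
\end{enumerate}
{\bf Step}$(z)$:
\begin{enumerate}
\item Draw independently $X,Y\sim\N(z,hI)$ and an exponential variable $\xi$ of mean $1$.
\item If $W(X)\le\lceil W(Y)\rceil-2+\xi$, return $X$. Otherwise go back to 1.
\end{enumerate}
}}
\caption{The sampler}
\label{algo:sampler}
\end{figure}

\subsection{Outline of sampling algorithm and analysis}

Define probability measures on all of $\R^n$ by the densities
\[
\pi(x)\propto e^{-W(x)-\|x\|^2/2},\qquad \nu_z(x)\propto e^{-W(x)-\|x-z\|^2/(2h)}\quad(z\in\R^n).
\]
The analysis consists of three facts. First, at least half the mass of $\pi$ lies in $K$, and $\pi$ conditioned on $K$ is $\gamma_K$. Second, if {\bf Step}$(z)$ had law exactly $\nu_z$, the chain would preserve $\pi$ and shrink Lipschitz constants by a factor $1-h$ in each step. Third, {\bf Step}$(z)$ takes $O(1)$ trials on average and has law very close to $\nu_z$, for \emph{every} $z$. The reason is that $W$ is nearly constant under $\N(z,hI)$, so the second point $Y$ tells us how to normalize the acceptance probability of the first.

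\subsection{Outline of volume algorithm and analysis}

We dilate $K$ in small steps until it holds half of the Gaussian measure, at which point plain Monte Carlo estimates its measure. The ratio of the measures of consecutive dilates is the mean of a $(1/\sqrt n)$-Lipschitz function, whose variance is therefore at most $1/n$. All samples are independent, so Chebyshev's inequality finishes the proof.

\subsection{Preliminaries}

We write $\Lip(g)$ for the Lipschitz constant of $g$, and $d_{tv}(\mu,\mu')=\sup_S|\mu(S)-\mu'(S)|$. For $s\ge1$, a change of variables gives
\begin{equation}\label{eq:dilate}
\gamma(sK)=\int_K s^ne^{-(s^2-1)\|x\|^2/2}\,\gamma(x)\,dx\le s^n\gamma(K).
\end{equation}
The one result we quote is the midpoint case of the Pr\'ekopa--Leindler inequality; see \cite{Gar02}.

\begin{theorem}[Pr\'ekopa--Leindler]\label{thm:PL}
If $u,v,w:\R^n\to[0,\infty)$ are integrable and $\sqrt{u(x)v(y)}\le w(\frac{x+y}2)$ for all $x,y$, then $\int u\cdot\int v\le(\int w)^2$.
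\end{theorem}

\section{Algorithm}

Let $s=\sqrt{1+1/n}$ and $K_i=s^iK$, and let $m$ be the least integer with $s^{2m}\ge2n$. The algorithm in Figure~\ref{algo:volume} estimates each factor in
\[
\gamma(K)=\frac{\gamma(K_m)}{R_0R_1\cdots R_{m-1}},\qquad\text{where } R_i=\frac{\gamma(K_{i+1})}{\gamma(K_i)}.
\]
A query to $K_i$ is one query to $K$. For $0\le i<m$ we have $s^iB_n\subseteq K_i$ and $1\le s^i<\sqrt{2n}\le n$, so Theorem~\ref{thm:sampling} applies to $K_i$ with $r=s^i$. Samples from later dilates are cheaper, and we take more of them.

\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{
{\bf Volume}$(K,\eps)$: Set $k_i=\lceil500\,s^i/\eps^2\rceil$, \ $\delta=1/(20\sum_{i<m}k_i)$, \ $\varphi(x)=s^ne^{-\|x\|^2/(2n)}$.
\begin{enumerate}
\item Draw $k_0$ independent points from $\gamma$. Let $\hat G$ be the fraction that lie in $K_m$.
\item For $i=0,\dots,m-1$, make $k_i$ independent calls to {\bf Sample}$(K_i,s^i,\delta)$. Let $\hat R_i$ be the average of $\varphi$ over the points returned.
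\item Return $V=\hat G/(\hat R_0\hat R_1\cdots\hat R_{m-1})$.
\end{enumerate}
}}
\caption{The volume algorithm}
\label{algo:volume}
\end{figure}

\section{Concentration}

The next lemma will control the mixing rate, the error of {\bf Step} and the variance of the ratios.

\begin{lemma}\label{lem:conc}
Let $X,Y$ be independent, each with density $\rho(x)\propto f(x)e^{-\|x-z\|^2/(2h)}$, where $f\ge0$ is logconcave, $z\in\R^n$ and $h>0$. If $g$ is $\ell$-Lipschitz and $\lambda>0$, then
\[
\E\, e^{\lambda(g(X)-g(Y))}\le e^{\lambda^2\ell^2h}\qquad\text{and}\qquad\Var\, g(X)\le\ell^2h .
\]
\end{lemma}

\begin{proof}
Let $d=\|x-y\|$. Logconcavity and the parallelogram law give $\sqrt{\rho(x)\rho(y)}\le e^{-d^2/(8h)}\rho(\frac{x+y}2)$. So the functions $u=e^{\lambda g}\rho$ and $v=e^{-\lambda g}\rho$ satisfy
\[
\sqrt{u(x)v(y)}\le e^{\lambda\ell d/2-d^2/(8h)}\rho\Big(\frac{x+y}2\Big)\le e^{\lambda^2\ell^2h/2}\rho\Big(\frac{x+y}2\Big),
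\]
and Theorem~\ref{thm:PL} gives the first bound. The variable $D=g(X)-g(Y)$ is symmetric, so $\E e^{\lambda D}=\E\cosh(\lambda D)\ge1+\lambda^2\Var\,g(X)$. Letting $\lambda\to0$ gives the second.
\end{proof}

\section{Sampling}

We prove the three facts from the outline in turn, with the parameters of Figure~\ref{algo:sampler}. Note that $q>55$, $2\le L\le 2n$ and $0<h<1$.

\subsection{The penalized distribution}

\begin{lemma}\label{lem:penalty}
We have $\pi(K)\ge1/2$, $\ \pi(\,\cdot\mid K)=\gamma_K$, and $\E_\pi\|x\|\le\sqrt n$.
\end{lemma}

\begin{proof}
By (\ref{eq:level}) and (\ref{eq:dilate}),
\[
\int e^{-W}d\gamma=\int_0^\infty e^{-u}\,\gamma\Big(\big(1+\tfrac u{2n}\big)K\Big)\,du\le\gamma(K)\int_0^\infty e^{-u}e^{u/2}\,du=2\gamma(K).
\]
Since $W=0$ on $K$, the first two claims follow. For the third, condition on the direction $\theta=x/\|x\|$. Under $\gamma$, the conditional mean of $\|x\|$ is at most $\sqrt n$. Passing to $\pi$ reweights the conditional law by the nonincreasing function $t\mapsto e^{-W(t\theta)}$, which cannot increase its mean.
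\end{proof}

\subsection{Mixing from the origin}

The \emph{ideal chain} moves from $x$ by drawing $z\sim\N((1-h)x,h(1-h)I)$ and then drawing the next point from $\nu_z$. Let $Q_t$ be its law after $t$ steps from the origin.

\begin{lemma}\label{lem:mixing}
For every $t\ge1$, we have $d_{tv}(Q_t,\pi)\le(1-h)^t\sqrt{n/h}$ and $\E_{Q_t}\|x\|\le2\sqrt n$.
\end{lemma}

\begin{proof}
Suppose $x\sim\pi$. The identity
\[
\|x\|^2+\frac{\|z-(1-h)x\|^2}{h(1-h)}=\frac{\|x-z\|^2}{h}+\frac{\|z\|^2}{1-h}
\]
shows that the conditional law of $x$ given $z$ is $\nu_z$. Hence $\pi$ is stationary.

Let $g$ be measurable with at most linear growth, and put $F(z)=\E_{\nu_z}g$. The transition operator of the chain is
\[
Pg(x)=\E\,F\big((1-h)x+\sqrt{h(1-h)}\,Z\big),\qquad Z\sim\gamma,
\]
so $\Lip(Pg)\le(1-h)\Lip(F)$. Up to normalization, $\nu_z(x)$ depends on $z$ only through the factor $e^{\langle z,x\rangle/h}$. Differentiating under the integral along a unit vector $v$, we get
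\[
|\partial_vF(z)|=\frac1h\,\big|\Cov_{\nu_z}\big(g(x),\langle v,x\rangle\big)\big|\le\sqrt{\frac{\Var_{\nu_z}g}{h}}.
\]
Here we used Cauchy--Schwarz and the bound $\Var_{\nu_z}\langle v,x\rangle\le h$ from Lemma~\ref{lem:conc}. Now $\Var_{\nu_z}g\le1$ if $g$ is an indicator, and $\Var_{\nu_z}g\le h\,\Lip(g)^2$ if $g$ is Lipschitz, again by Lemma~\ref{lem:conc}. Therefore
\[
\Lip(P1_S)\le\frac{1-h}{\sqrt h}\qquad\text{and}\qquad\Lip(Pg)\le(1-h)\Lip(g).
\]
Finally, by stationarity and Lemma~\ref{lem:penalty},
\[
|\E_{Q_t}g-\E_\pi g|=\big|\E_{x\sim\pi}\big(P^tg(0)-P^tg(x)\big)\big|\le\sqrt n\,\Lip(P^tg).
\]
Take $g=1_S$ for the first claim and $g(x)=\|x\|$ for the second.
\end{proof}

\subsection{Implementing a step}

Let $\eta=15e^{-q/2}$.

\begin{lemma}\label{lem:step}
For every $z\in\R^n$, each trial of {\bf Step}$(z)$ succeeds with probability at least $1/15$, and the law $\hat\nu_z$ of the output satisfies $\hat\nu_z\le(1+\eta)\nu_z$.
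\end{lemma}

\begin{proof}
Given $X$ and $Y$, a trial succeeds with probability $\min\{1,A\}$, where
\[
A=e^{\lceil W(Y)\rceil-2}\,e^{-W(X)},\qquad\text{so that}\qquad e^{W(Y)-W(X)-2}\le A\le e^{W(Y)-W(X)-1}.
\]
By symmetry, $W(Y)\ge W(X)$ with probability at least $1/2$. So the success probability $a=\E\min\{1,A\}$ is at least $e^{-2}/2>1/15$. Next, $A\le\min\{1,A\}+A^q$, and Lemma~\ref{lem:conc} with $f=1$ gives
\[
\E A\le a+\E (A^q)\le a+e^{-q+q^2L^2h}=a+e^{-q/2}\le(1+\eta)a.
\]
Since $A$ is $e^{-W(X)}$ times a factor independent of $X$, we have $\E(A\,1_S(X))=\nu_z(S)\,\E A$ for every measurable $S$. Therefore
\[
\hat\nu_z(S)=\frac{\E\big(\min\{1,A\}\,1_S(X)\big)}{a}\le\frac{\E A}{a}\,\nu_z(S)\le(1+\eta)\nu_z(S),
\]
as claimed.
\end{proof}

\subsection{Complexity of sampling}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Call one pass through lines 1--3 of {\bf Sample} a \emph{run}, and let $\hat Q_t$ be the law of $x$ after $t$ steps of a run. By Lemma~\ref{lem:step} and induction, $\hat Q_t\le(1+\eta)^tQ_t$. In particular $d_{tv}(\hat Q_T,Q_T)\le1-(1+\eta)^{-T}\le T\eta$. Using Lemma~\ref{lem:mixing} with $T\le9q^2n^2$, $\sqrt{n/h}\le3q^2n^2$ and $q^2\le e^{q/4}$, we get
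\begin{equation}\label{eq:tv}
d_{tv}(\hat Q_T,\pi)\le T\eta+e^{-q}\sqrt{n/h}\le138\,q^2n^2e^{-q/2}\le138\,n^2(\eps/n)^{10}\le\eps/4 .
\end{equation}
The output has law $\hat Q_T(\,\cdot\mid K)$. For $S\subseteq K$, Lemma~\ref{lem:penalty} and (\ref{eq:tv}) give the required accuracy:
\[
\left|\frac{\hat Q_T(S)}{\hat Q_T(K)}-\gamma_K(S)\right|\le\frac{|\hat Q_T(S)-\pi(S)|+|\hat Q_T(K)-\pi(K)|}{\pi(K)}\le\eps .
\]

It remains to count queries. A trial of {\bf Step}$(z)$ makes $O(\log(2+L\|Y\|))$ queries, and $\E\|Y\|\le\|z\|+\sqrt n$. There are at most $15$ trials on average. By Wald's identity and Jensen's inequality, {\bf Step}$(z)$ has expected cost $O(\log(2+L\|z\|+L\sqrt n))$.

By (\ref{eq:tv}) we have $T\eta\le1/8$, so $\hat Q_t\le2Q_t$ for $t\le T$. Lemma~\ref{lem:mixing} then shows that $\E\|x\|\le4\sqrt n$, and hence $\E\|z\|\le5\sqrt n$, at every step of a run. By Jensen's inequality again, each step has expected cost $O(\log(2+6L\sqrt n))=O(\log n)$. The runs are independent and each succeeds with probability $\hat Q_T(K)\ge3/8$. So the expected total is $O(T\log n)=O((n/r)^2\log(n)\log^2(n/\eps))$.
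\end{proof}

\section{Analysis of volume algorithm}

\subsection{Variance of ratio}

\begin{lemma}\label{lem:ratio}
If $X\sim\gamma_{K_i}$, then $\E\,\varphi(X)=R_i\ge1$ and $\Var\,\varphi(X)\le1/n$.
\end{lemma}

\begin{proof}
The mean is $R_i$ by (\ref{eq:dilate}), and $R_i\ge1$ because $K_i\subseteq K_{i+1}$. Since $s^n\le\sqrt e$ and $te^{-t^2/2}\le1/\sqrt e$ for all $t$,
\[
\|\nabla\varphi(x)\|=\frac{s^n}{\sqrt n}\cdot\frac{\|x\|}{\sqrt n}\,e^{-\|x\|^2/(2n)}\le\frac1{\sqrt n}.
\]
Now apply Lemma~\ref{lem:conc} with $f=1_{K_i}$, $z=0$ and $h=1$.
\end{proof}

\subsection{Accuracy and cost of computation}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Both the variance and the cost are governed by the sum
\begin{equation}\label{eq:sum}
\sum_{i\ge0}s^{-i}=\frac s{s-1}=s(s+1)n\le3n .
\end{equation}
Suppose first that every call to {\bf Sample} returns an exact sample. Let $R=\prod_{i<m}R_i$ and $\hat R=\prod_{i<m}\hat R_i$. By independence, Lemma~\ref{lem:ratio} and (\ref{eq:sum}), we have $\E\hat R=R$ and
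\[
\frac{\Var\,\hat R}{R^2}\le\prod_{i<m}\Big(1+\frac1{nk_i}\Big)-1\le e^{3\eps^2/500}-1\le\frac{4\eps^2}{500}.
\]
The set $K_m$ contains $\sqrt{2n}B_n$, so $\gamma(K_m)\ge1/2$ by Markov's inequality for $\|x\|^2$. Thus $\hat G$ has mean $\gamma(K_m)$ and
\[
\frac{\Var\,\hat G}{\gamma(K_m)^2}=\frac{1-\gamma(K_m)}{k_0\,\gamma(K_m)}\le\frac{\eps^2}{500}.
\]
By Chebyshev's inequality, $\hat R/R$ and $\hat G/\gamma(K_m)$ both lie in $[1-\eps/3,1+\eps/3]$, except with probability $45/500<1/10$. In that case $V/\gamma(K)\in[1-\eps,1+\eps]$.

The actual samples are also independent, and each is within total variation distance $\delta$ of its target. Their joint law is therefore within $\delta\sum_{i<m}k_i=1/20$ of the exact one. So {\bf Volume} errs with probability at most $3/20$.

Since $\sum_{i<m}s^i\le3n\,s^{m-1}\le3n^2$, we have $\log(n/\delta)=O(\log(n/\eps))$. By Theorem~\ref{thm:sampling} and (\ref{eq:sum}), the expected number of queries is
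\[
k_0+\sum_{i<m}k_i\cdot O\Big(\frac{n^2}{s^{2i}}\log(n)\log^2(n/\eps)\Big)=O\Big(\frac{n^3}{\eps^2}\log(n)\log^2(n/\eps)\Big).
\]
Stop and return $0$ if the number of queries exceeds $20$ times this bound. By Markov's inequality, the probability of error is now at most $1/5$. The median of $O(\log(1/p))$ independent repetitions errs with probability at most $p$.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item The algorithm differs from that of \cite{CV14}, and our argument says nothing about the mixing time of the ball walk. Theorem~\ref{thm:sampling} improves their bound for the first sample by a factor of about $n$. Their bound for later samples is smaller than ours by logarithmic factors.
\item The three logarithms in Theorem~\ref{thm:sampling} come from the binary search, the step size and the mixing time. A recent preprint \cite{Tilt26} samples $\nu_z$ exactly for $h=1/L^2$, with $O(1)$ expected evaluations of the potential. Adapting it to membership queries might remove the second logarithm.
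\item In effect, the cubic bound is the cost of $O^*(n)$ samples at $O^*(n^2)$ queries each. Can one do better by coupling the chains for different dilates, instead of running them independently?
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{AK91} D.~Applegate and R.~Kannan. Sampling and integration of near log-concave functions. In \emph{STOC}, 156--163, 1991.

\bibitem{BL00} S.~G. Bobkov and M.~Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.}, 10:1028--1052, 2000.

\bibitem{BDJ98} R.~Bubley, M.~Dyer and M.~Jerrum. An elementary analysis of a procedure for sampling points in a convex body. \emph{Random Structures Algorithms}, 12:213--235, 1998.

\bibitem{CCSW22} Y.~Chen, S.~Chewi, A.~Salim and A.~Wibisono. Improved analysis for a proximal algorithm for sampling. In \emph{COLT}, 2022. arXiv:2202.06386.

\bibitem{CV14} B.~Cousins and S.~Vempala. A cubic algorithm for computing Gaussian volume. In \emph{SODA}, 1215--1228, 2014. Bounds are quoted from the arXiv version (2013).

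\bibitem{CV18} B.~Cousins and S.~Vempala. Gaussian cooling and $O^*(n^3)$ algorithms for volume and Gaussian volume. \emph{SIAM J. Comput.}, 47, 2018. arXiv:1409.6011.

\bibitem{DFK91} M.~Dyer, A.~Frieze and R.~Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{J. ACM}, 38:1--17, 1991.

\bibitem{FYC23} J.~Fan, B.~Yuan and Y.~Chen. Improved dimension dependence of a proximal algorithm for sampling. In \emph{COLT}, 2023. arXiv:2302.10081.

\bibitem{Gar02} R.~J. Gardner. The Brunn--Minkowski inequality. \emph{Bull. Amer. Math. Soc.}, 39:355--405, 2002.

\bibitem{GLL22} S.~Gopi, Y.~T. Lee and D.~Liu. Private convex optimization via exponential mechanism. In \emph{COLT}, 2022. arXiv:2203.00263.

\bibitem{KLS97} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Random walks and an $O^*(n^5)$ volume algorithm for convex bodies. \emph{Random Structures Algorithms}, 11:1--50, 1997.

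\bibitem{KV25a} Y.~Kook and S.~S. Vempala. Sampling and integration of logconcave functions by algorithmic diffusion. arXiv:2411.13462, 2024.

\bibitem{KV25b} Y.~Kook and S.~S. Vempala. Faster logconcave sampling from a cold start in high dimension. arXiv:2505.01937, 2025.

\bibitem{KV26} Y.~Kook and S.~S. Vempala. Thin-shell stability of Gaussian cooling: logconcave sampling with sesteric complexity from a cold start. arXiv:2609.15884, 2026.

\bibitem{KVZ24} Y.~Kook, S.~S. Vempala and M.~S. Zhang. In-and-Out: algorithmic diffusion for sampling convex bodies. arXiv:2405.01425, 2024.

\bibitem{KZ25} Y.~Kook and M.~S. Zhang. R\'enyi-infinity constrained sampling with $d^3$ membership queries. arXiv:2407.12967, 2024.

\bibitem{LST21} Y.~T. Lee, R.~Shen and K.~Tian. Structured logconcave sampling with a restricted Gaussian oracle. In \emph{COLT}, 2021. arXiv:2010.03106.

\bibitem{LPST26} Y.~P. Liu, R.~Peng, A.~Stepin and C.~Tang. Near-optimal oracle bounds for isotropic rounding. arXiv:2610.06706, 2026.

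\bibitem{LV06} L.~Lov\'asz and S.~Vempala. Simulated annealing in convex bodies and an $O^*(n^4)$ volume algorithm. \emph{J. Comput. System Sci.}, 72:392--417, 2006.

\bibitem{Mau91} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.}, 1:188--197, 1991.

\bibitem{Tilt26} \emph{The dimension-free query complexity of exact Gaussian tilting}. Preprint, arXiv:2612.35381, 2026.

\end{thebibliography}

\end{document}
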